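\documentclass[twocolumn,a4paper,pra]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\xpct}[1]{\langle{#1}\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Exact edge singularities and L\'evy-stable work distributions in dilute interacting Bose systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the work distribution and the Loschmidt echo for quenches in dilute Bose-Hubbard systems in one, two and three dimensions. For any fixed particle number and any repulsive initial and final interactions, we prove that the work distribution above the finite-size scale is the initial double occupancy times an explicit two-body function. This establishes the large-exponent edge singularity and the intermediate-time power law previously seen numerically for interacting particles, and fixes their exponents and amplitudes. The edge exponent is $5/2$ or $3/2$ in one dimension, $2$ with a logarithmic correction in two, and $3/2$ in three. Switching on a local potential gives the same exponents. For quenches from the ideal condensate we then let the particle number $N$ grow with the number of sites $V$. We prove that the singularity becomes the tail of a L\'evy-stable law, and that at fixed interaction the Gaussian distribution sets in only for $N\gg\sqrt V$.
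\end{abstract}

\maketitle

\paragraph*{Introduction.}

Cold-atom experiments can change an interaction or a potential faster than the atoms respond, and so realize quantum quenches of isolated systems \cite{review}. A basic characteristic of a quench is the distribution of the work done, whose Fourier transform gives the Loschmidt echo \cite{Talkner,Silva}. Shchadilova, Ribeiro and Haque \cite{SRH} found that this distribution is unusual when a few particles occupy a large lattice. It has an edge singularity $\omega^{-b}$ with $b>1$, and the echo departs from unity as $t^{b-1}$ at intermediate times. They derived the exponents for one mobile particle, while their evidence for interacting particles was numerical. Does the power law of an interacting system become exact in some limit? If so, with what exponent and amplitude? How does it connect to the usual thermodynamic limit?

Other work has addressed parts of this problem. The closest is that of Perfetto, Piroli and Gambassi \cite{PPG} on the integrable Lieb-Liniger gas quenched from the ideal condensate. Using exact overlaps \cite{DeNardis}, they obtained the non-Gaussian large deviations of the work and the exponent of its algebraic tail at vanishing density. Algebraic tails are also known for free bosons \cite{GS}, and threshold exponents for release from a lattice \cite{RA}. For a static impurity in an ideal gas the echo factorizes over particles and can be found exactly \cite{Baranger,Drescher}. Two-body arguments give fractional powers of time for mobile impurities \cite{Parish,Skou} and for the pair amplitude after an interaction quench \cite{Qi,Sharell}. The idea that high-frequency tails are proportional to a contact comes from Refs.\ \cite{Tan,BKP}. Infinitely divisible laws have recently appeared for averages over repeated energy measurements on a condensate \cite{Chueng}. We know of no controlled derivation of the edge singularity for a nonintegrable interacting system, or of the limiting work distributions between the few-particle and thermodynamic regimes.

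In this work we provide both, for the Bose-Hubbard model in dimensions $d=1,2,3$. The first result holds for any fixed particle number, allows an arbitrarily strongly interacting initial state, and covers all times $t\ll L^2$. The second starts from the ideal condensate and is uniform in the particle number. Both are proved in the Supplementary Materials, without integrability or an expansion in the coupling.

\paragraph*{Bose-Hubbard model.}

We take $N$ bosons on a periodic hypercubic lattice of $V=L^d$ sites, at density $n=N/V$. With unit hopping, and up to a constant, the Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^N\Delta_j+UD,\qquad D=\sum_{j<k}\delta_{x_j,x_k},
\end{equation}
where $\Delta$ is the lattice Laplacian. The operator $D=\frac12\sum_x\hat n_x(\hat n_x-1)$ is the double occupancy. The system starts in the ground state $\Psi$ at $U=U_i\ge0$, of energy $E$, and $U$ is changed suddenly to $U_f\neq U_i$. We assume $0\le U_f\le U_{\max}$, where $U_{\max}$ is any fixed number.

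\paragraph*{Observables.}

The work distribution and the echo are
\begin{gather}
p(w)=\sum_m|\xpct{\phi_m^{(f)}|\Psi}|^2\,\delta(w-E_m^{(f)}+E),\\
\cL(t)=\Big|\int dw\,p(w)e^{-iwt}\Big|^2 .
\end{gather}
At fixed $N$, the work $w$ differs by $O(L^{-2})$ from the variable $\omega$ of Ref.\ \cite{SRH}.

We compare $p$ with a two-body quantity. On the infinite lattice, a pair with zero total momentum has the relative Hamiltonian $h=-2\Delta+U_f\delta_{x,0}$. Let $\rho(\omega)$ be the local density of states of $h$ at $x=0$, and let $g(\lambda)=\xpct{0|(-2\Delta+\lambda)^{-1}|0}$. We define
\begin{gather}
\nu(\omega)=\cA\,\frac{\rho(\omega)}{\omega^2},\qquad \cA=(U_f-U_i)^2\xpct{\Psi|D|\Psi},\label{eq:nu}\\
Y(t)=\int d\omega\,\nu(\omega)(1-\cos\omega t).
\end{gather}

\paragraph*{Work distribution at fixed particle number.}

Our first result is that $\nu$ gives the work distribution at all energies well above $L^{-2}$.

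\smallskip\noindent\textbf{Result 1.} \emph{Fix $N\ge2$ and let $L\to\infty$. The couplings and the time $t>0$ may depend on $L$ in any way, provided $t/L^2\to0$. Then}
\begin{equation}\label{eq:R1a}
1-\cL(t)=2Y(t)\,[1+o(1)].
\end{equation}
\emph{For every bounded continuous $\phi$ such that $\phi(x)/x^2$ has a finite limit at $x=0$,}
\begin{equation}\label{eq:R1b}
\int dw\,p(w)\phi(wt)=\int d\omega\,\nu(\omega)\phi(\omega t)+o(Y).
\end{equation}

The test function is needed because $p$ is a sum of delta functions. It resolves the spectrum on the scale $1/t$.

The many-body ground state enters only through the single number $\xpct{D}$. The reason is that $(H_f-E)\Psi=(U_f-U_i)D\Psi$, so the quench acts only on pairs that share a site. The proof shows that such a pair is nearly at rest and rarely has a third particle nearby. It also shows that $\xpct{D}$ is of order $L^{-1}(1+U_iL)^{-2}$, $L^{-2}(1+U_i\ln L)^{-2}$ and $L^{-3}(1+U_i)^{-2}$ for $d=1,2,3$.

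\paragraph*{Exponents and the intermediate-time region.}

Table \ref{tab} lists the power laws that follow from Result 1. In each row, the weight of $p$ above $\omega$ is asymptotically $p_0\,\omega^{1-b}/(b-1)$, and $1-\cL\propto t^{b-1}$. The exponents depend on neither $N$ nor $U_i$. At fixed $U_f>0$ the limiting edge exponent is $3/2$, $2$ and $3/2$ for $d=1,2,3$. The value $5/2$ belongs to a weakly coupled chain.

\begin{table}[t]
\caption{\label{tab}Edge singularity $p_0\omega^{-b}$ and echo for $L^{-2}\ll\omega\ll1$. In the last column $t=1/\omega$. Here $\theta=[1+U_fg(\omega)]^{-1}$, with $g\simeq\ln(1/\omega)/8\pi$ for $d=2$ and $g\simeq g(0)\approx0.126$ for $d=3$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $b$ & $p_0/\cA$ & $(1-\cL)/\cA$\\ \hline
$d=1$, $\omega\gg U_f^2$ & $5/2$ & $1/(\sqrt8\,\pi)$ & $2t^{3/2}/(3\sqrt\pi)$\\
$d=1$, $\omega\ll U_f^2$ & $3/2$ & $\sqrt8/(\pi U_f^2)$ & $8t^{1/2}/(\sqrt\pi\,U_f^2)$\\
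$d=2$ & $2$ & $\theta^2/(8\pi)$ & $\theta^2t/8$\\
$d=3$ & $3/2$ & $\theta^2/(8\sqrt2\,\pi^2)$ & $\theta^2t^{1/2}/(4\pi^{3/2})$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Crossover in the chain.}

The many-body density of states does not appear in Eq.\ \eqref{eq:nu}. For $d=1$ the whole function is elementary. With $\Omega=\omega(8-\omega)$,
\begin{equation}\label{eq:nu1d}
\nu(\omega)=\frac{\cA}{\pi\omega^2}\,\frac{\sqrt\Omega}{\Omega+U_f^2},\qquad 0<\omega<8 .
\end{equation}
For $U_f>0$, $\rho$ also has a bound-pair peak of weight $U_f/\sqrt{16+U_f^2}$ at $\omega=4+\sqrt{16+U_f^2}$. The local exponent of Eq.\ \eqref{eq:nu1d} is
\begin{equation}
-\frac{d\ln\nu}{d\ln\omega}=2+\frac{4-\omega}{8-\omega}\;\frac{\Omega-U_f^2}{\Omega+U_f^2}.
\end{equation}
It equals $2$ both at $\Omega=U_f^2$ and at the band center. For $U_f>4$ it is below $2$ throughout $0<\omega<4$. Ref.\ \cite{SRH} reported $b\approx2$ for small $U_f$, and slightly less for large $U_f$, for three bosons on an open chain of 30 sites. This is consistent with the crossover above, but $2$ is not the limiting edge exponent of the ring.

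\paragraph*{Local quenches.}

Now keep any $U\ge0$ fixed, and switch on a potential $v\hat n_0$ with $0<v\le U_{\max}$. Result 1 holds again, with $\cA=nv^2$ and with $\rho$ the local density of states of $-\Delta+v\delta_{x,0}$. The interaction drops out entirely. This one-body Hamiltonian is $h/2$ with $U_f=2v$, so the local and global quenches have the same spectrum up to rescaling. This gives a precise form to their similarity, noted in Ref.\ \cite{SRH}.

\paragraph*{Growing particle number.}

We return to the interaction quench and set $U_i=0$. Then $\xpct{D}=\kappa$, where
\begin{equation}
\kappa=N(N-1)/(2V).
\end{equation}
Let $Z_N(\tau)=\int dw\,p(w)e^{-w\tau}$, and let $q=1-Z_2(\tau)$ refer to two particles on the same lattice. For all $N$, $L$, $U_f$ and $\tau\ge0$ with $Nq\le1/8$, we prove
\begin{equation}\label{eq:pair}
\Big|\ln Z_N(\tau)+\tbinom N2q\Big|\le8N^3q^2 .
\end{equation}
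The pairs therefore contribute almost independently, although they share particles. The bound is extensive, so it remains useful at small fixed density. It leads to the following real-time statement.

\smallskip\noindent\textbf{Result 2.} \emph{Let $U_i=0$. Take any sequence of $N\ge2$, $L$, $U_f$ and $t>0$ along which $n\max(1,t)^{d/2}\to0$ and $Y(t)$ is bounded. Then}
\begin{equation}\label{eq:R2a}
\ln\cL(t)=-2Y(t)\,[1+o(1)].
\end{equation}
\emph{Suppose also that $Y(t)$ stays away from zero, and put $w_0=\kappa U_f/[1+U_fg(1/t)]$. Then the distribution of $X=(w-w_0)t$ approaches, in L\'evy distance, the infinitely divisible law with}
\begin{equation}\label{eq:R2b}
\ln\xpct{e^{-aX}}=\int d\omega\,\nu(\omega)\Big[e^{-a\omega t}-1+\frac{a\omega t}{1+\omega t}\Big].
\end{equation}

The condition on $t$ says that $\sqrt t$ is much smaller than the particle spacing. At fixed $N$ it reduces to $t\ll L^2$.

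Equation \eqref{eq:R2b} identifies the edge singularity as a \emph{L\'evy measure}: the work is a sum of independent pair excitations with intensity $\nu$. A L\'evy measure need only make $\min(1,\omega^2)$ integrable. It may therefore have any exponent $b<3$, although a normalized density needs $b<1$.

\paragraph*{Stable laws and the approach to finite density.}

Fix $U_f>0$. In a chain with $1\ll N\ll\sqrt L$, Result 2 gives the L\'evy-Smirnov law
\begin{equation}\label{eq:levy}
p(w)\simeq\frac{p_0}{w^{3/2}}\,e^{-\pi p_0^2/w},\qquad p_0=\frac{\sqrt2\,N(N-1)}{\pi L},
\end{equation}
in the sense that $w/p_0^2$ converges in distribution. The echo is $\cL\simeq\exp(-8\kappa\sqrt{t/\pi})$ for $t$ of order $\kappa^{-2}$. Neither depends on $U_f$. The $w^{-3/2}$ singularity survives as the tail, and is now rounded off at $w\sim N^4/L^2$.

The other rows of Table \ref{tab} give stable laws of index $b-1$. For $d=2$ and $\ln^2L\ll N\ll\sqrt V$, the work follows the Landau distribution. For $d=3$ and $V^{2/5}\ll N\ll\sqrt V$, it follows the L\'evy-Smirnov law, shifted by $\kappa U_f/[1+U_fg(0)]$ and with $p_0$ from the table. A chain with $U_f\to0$, $U_f\ll\kappa\ll U_f^{-2}$ and $N\ll(U_fL)^2$ gives the stable law of index $3/2$ with positive jumps.

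At fixed $U_f$ in any dimension, for $N\sim\sqrt V$ the limit is Eq.\ \eqref{eq:R2b} at $t=1$, and the whole two-body band matters. For $\sqrt V\ll N\ll V$ the limit is Gaussian, with mean $\kappa U_f$ and variance $\kappa U_f^2$. The crossover is thus set by the number of pairs per site, $\kappa$, and occurs at vanishing density.

\paragraph*{Discussion.}

We have shown that the large-exponent edge singularity is an exact property of dilute interacting bosons, and have followed it as the particle number grows until the distribution becomes Gaussian. For the chain quenched from the condensate at fixed $U_f$, the results cover every $N\ll L$. The amplitude at fixed $N$ is set by the double occupancy, which can be measured independently of the echo.

Our proofs use periodic boundaries and the positivity of the ground state and of the resolvent. They do not cover attractive couplings, traps, or the Kondo-like model of Ref.\ \cite{SRH}. We expect Result 2 to extend to $U_i>0$, but this needs local control of the ground state that is uniform in $N$, which we do not have. The lower limits on $N$ quoted for $d=2,3$ are sufficient, and we do not claim that they are sharp.

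\clearpage
\onecolumngrid
\begin{center}\Large Supplementary Materials\end{center}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{section}{0}\renewcommand{\thesection}{S.\Roman{section}}

\section{Overview}

\begin{itemize}
\item We collect the two-body estimates, and a lemma that turns resolvent estimates into statements about distributions (Section \ref{s:two}).
\item We prove the main many-body estimate at fixed $N$, for global and local quenches (Section \ref{s:fixed}).
\item We deduce Result 1 and Table \ref{tab} (Section \ref{s:R1}).
\item We prove the inequality \eqref{eq:pair} (Section \ref{s:pair}).
\item We deduce Result 2 and the limit laws (Section \ref{s:R2}).
\end{itemize}

Positive constants $c,C$ may depend on $d$ and $U_{\max}$, and in Sections \ref{s:fixed} and \ref{s:R1} on $N$. They never depend on $L$, the energy, or the couplings. We write $A\asymp B$ for $cB\le A\le CB$. For $\lambda>0$ we put $\ell=\max(1,\lambda^{-1/2})$. Whenever a time $t$ appears, $\lambda=1/t$.

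\section{Two-body estimates}\label{s:two}

\subsection{Green's functions}

The dispersion is $\epsilon(k)=\sum_{a=1}^d|1-e^{ik_a}|^2$. The triangle inequality gives
\begin{equation}\label{e:sub}
\sqrt{\epsilon(k+k')}\le\sqrt{\epsilon(k)}+\sqrt{\epsilon(k')}.
\end{equation}
Define
\begin{equation}
g(\lambda)=\int\!\frac{d^dk}{(2\pi)^d}\frac1{2\epsilon+\lambda},\qquad
f(\lambda)=-g'(\lambda)=\int\!\frac{d^dk}{(2\pi)^d}\frac1{(2\epsilon+\lambda)^2},\qquad
\theta=\frac1{1+Ug}.
\end{equation}
A subscript $L$ means that the integral is replaced by $V^{-1}\sum_k$. For $d=1$, $g=[\lambda(\lambda+8)]^{-1/2}$. As $\lambda\to0$, $f\simeq(8\pi\lambda)^{-1}$ for $d=2$, and $f\simeq(16\sqrt2\,\pi)^{-1}\lambda^{-1/2}$ for $d=3$. In all cases
\begin{equation}\label{e:f}
\lambda^2f\asymp\ell^{-d},\qquad g\ge\lambda f .
\end{equation}

For $\lambda\ge L^{-2}$ the finite-size corrections obey
\begin{equation}\label{e:fs}
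0\le g_L-g\le CL^{-2}f,\qquad 0\le f_L-f\le C(\lambda L^2)^{-1}f .
\end{equation}
The lower bounds follow from the method of images. The upper bounds follow from the midpoint rule on cells of side $2\pi/L$. Indeed, $|\nabla\epsilon|^2\le4\epsilon$ bounds the second derivatives of $(2\epsilon+\lambda)^{-j}$ by $C(2\epsilon+\lambda)^{-j-1}$, and by \eqref{e:sub} the function $2\epsilon+\lambda$ changes by a bounded factor across a cell.

On the finite lattice let $u=(h+\lambda)^{-1}\delta_0$, with $h=-2\Delta+U\delta_{x,0}$. Since the potential has rank one, $u=\theta_L(-2\Delta+\lambda)^{-1}\delta_0$. Hence $u\ge0$ and
\begin{equation}\label{e:u}
\|u\|_1=\theta_L/\lambda,\qquad \|u\|_\infty=\theta_Lg_L,\qquad \|u\|_2^2=\theta_L^2f_L=:F_L(\lambda).
\end{equation}
On the infinite lattice, with $U=U_f$, the same argument gives $\int\rho(\omega)d\omega/(\omega+\lambda)=g\theta$. For $d=1$, the imaginary part and the pole of this function give Eq.\ \eqref{eq:nu1d} and the bound-pair peak. We put
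\begin{equation}
F(\lambda)=\int\frac{\rho(\omega)\,d\omega}{(\omega+\lambda)^2}=\theta^2f,\qquad \cF(\lambda)=\cA F(\lambda).
\end{equation}
By \eqref{e:f} and \eqref{e:fs}, $F_L=F\,[1+O(\ell^2/L^2)]$, uniformly in $U$.

We also need
\begin{equation}\label{e:decay}
F(a\lambda)\le Ca^{-1/2}F(\lambda)\qquad(a\ge1).
\end{equation}
For $a\lambda\le1$, use $\theta(a\lambda)/\theta(\lambda)\le g(\lambda)/g(a\lambda)$. This bounds $F(a\lambda)/F(\lambda)$ by $Ca^{-1/2}$, $Ca^{-1}(1+\ln a)^2$ and $Ca^{-1/2}$ for $d=1,2,3$. For $\lambda\ge1$ we have $F\asymp\lambda^{-2}$, because $U_f\le U_{\max}$. Combining the two ranges proves \eqref{e:decay}.

\subsection{From resolvents to distributions}

In the variable $x=\omega t$, define the probability measure $m(dx)=\rho(\omega)d\omega/[(\omega+\lambda)^2F(\lambda)]$. It satisfies
\begin{equation}\label{e:m}
\nu(\omega)d\omega=\cF(\lambda)\frac{(1+x)^2}{x^2}\,m(dx),\qquad
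\int\Big(\frac{1+x}{a+x}\Big)^2m(dx)=\frac{F(a\lambda)}{F(\lambda)} .
\end{equation}
The second integrand is at least $1/4$ for $x>a\ge1$. Thus \eqref{e:decay} gives $m(x>a)\le Ca^{-1/2}$, and the measures $m$ are tight. It suffices to prove our limits along subsequences, so we always assume that $m$ converges weakly to a probability measure $m_*$.

\smallskip\noindent\textbf{Lemma.} \emph{Let $\tilde m$ be a sequence of finite positive measures on $[0,\infty)$ such that, for every $a>0$,}
\begin{equation}\label{e:lemma}
\int\Big(\frac{1+x}{a+x}\Big)^2\tilde m(dx)=\frac{F(a\lambda)}{F(\lambda)}\,[1+o(1)] .
\end{equation}
\emph{Then $\tilde m\to m_*$ weakly.}

\smallskip
To prove this, take $a=1$ to see that the total mass tends to one. Large $a$ gives tightness, as above. Every limit point then has the same integrals \eqref{e:lemma} as $m_*$. These integrals are iterated Laplace transforms, so they determine the measure. This proves the Lemma.

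Finally,
\begin{equation}\label{e:YF}
Y(t)\asymp\cF(1/t).
\end{equation}
The upper bound follows from $1-\cos x\le Cx^2/(1+x)^2$. For the lower bound, choose $a\ge1$ such that $m(x\le a)\ge1/2$ for all $\lambda$. Then $F(\lambda)\le2\lambda^{-2}\int_0^{a\lambda}\rho$. Apply this at $\lambda=1/(at)$ to get $F(1/t)\le F(1/at)\le2a^2t^2\int_0^{1/t}\rho$. Now use $1-\cos x\ge x^2/3$ for $0\le x\le1$.

\section{Derivation of the many-body estimate at fixed $N$}\label{s:fixed}

Let $R=(H_f+\lambda)^{-1}$. Since $(H_f-E)\Psi=(U_f-U_i)D\Psi$, we have exactly
\begin{equation}
I(\lambda):=\int\frac{w^2\,p(w)\,dw}{(w+E+\lambda)^2}=(U_f-U_i)^2\|RD\Psi\|^2 .
\end{equation}
We prove that, for $\ell\le L$ and $L$ large,
\begin{equation}\label{e:key}
I(\lambda)=\cF(\lambda)\,\big[1+O\big((\ell/L)^{1/9}\big)\big].
\end{equation}

We work in the space of all functions of $x_1,\dots,x_N$. The ground state there is unique and positive, and is therefore the bosonic one. Write $K=-\sum_j\Delta_j$, $\delta_{jk}=\delta_{x_j,x_k}$, $H_{jk}=K+U\delta_{jk}$ and $R_{jk}=(H_{jk}+\lambda)^{-1}$. Let $W=U(D-\delta_{12})$, so that $H=H_{12}+W$. We put $\psi_{jk}=\delta_{jk}\Psi$ and $\psi=\psi_{12}$, so that $\xpct{D}=\binom N2\|\psi\|^2$. Norms without a subscript are $2$-norms.

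We use three elementary facts.

(i) The matrix elements of resolvents and heat kernels are nonnegative, and they decrease when a nonnegative potential is added.

(ii) On functions of $x_j-x_k$ alone, $H_{jk}$ acts as $h$. Hence $R_{jk}\delta_{jk}\mathbf 1=u(x_j-x_k)$, where $\mathbf 1$ is the constant function.

(iii) The matrix $\delta_{12}R_{12}^2\delta_{12}$ is symmetric and nonnegative. By (ii) its nonzero row sums equal $\|u\|_2^2$, which therefore bounds its norm.

\subsection{The ground state at contact}

In this subsection and the next, $U=U_i$. A trial product of $N$ orbitals with disjoint supports gives $E\le CL^{-2}$. With $T=L^2$, fact (i) gives $\Psi\le e^{TE}e^{-TK}\Psi$. The Cauchy-Schwarz inequality and $e^{-2TK}(x,x)\le CV^{-N}$ then give
\begin{equation}\label{e:sup}
\|\Psi\|_\infty\le CV^{-N/2},\qquad \|\Psi\|_1\ge1/\|\Psi\|_\infty\ge cV^{N/2}.
\end{equation}

Let $M=\|\psi\|_\infty$ and $\theta_0=\theta_L(L^{-2})$. For any $\mu>0$,
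\[
\Psi=(\mu+E)(H_i+\mu)^{-1}\Psi\le(\mu+E)\|\Psi\|_\infty(H_{12}+\mu)^{-1}\mathbf 1 .
\]
At $x_1=x_2$ the last factor equals $\theta_L(\mu)/\mu$. Taking $\mu=L^{-2}$ gives $M\le C\theta_0V^{-N/2}$.

We need a matching lower bound. It is trivial for $U_i=0$, so let $U_i>0$. Summing the Schr\"odinger equation over all configurations gives
\begin{equation}\label{e:sum}
U_i\tbinom N2\|\psi\|_1=E\|\Psi\|_1 .
\end{equation}
Since $H_i\ge H_{12}$, the energy $E$ is at least the lowest eigenvalue $E_2$ of $h$. To bound $E_2$, take any function $\varphi$ of one lattice coordinate, with mean $\bar\varphi$. Fourier expansion gives
\[
|\varphi(0)-\bar\varphi|^2\le\tilde g\,\xpct{\varphi|{-2\Delta}|\varphi},\qquad
\tilde g=\frac1V\sum_{k\ne0}\frac1{2\epsilon(k)}\le Cg_L(L^{-2}).
\]
It follows that $|\bar\varphi|^2\le(U_i^{-1}+\tilde g)\xpct{\varphi|h|\varphi}$. Also $\|\varphi\|^2\le V|\bar\varphi|^2+CL^2\xpct{\varphi|h|\varphi}$, and $L^2\le Vg_L(L^{-2})$. Together these give $E_2\ge cU_i\theta_0/V$.

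Equations \eqref{e:sup} and \eqref{e:sum} now yield $\|\psi\|_1\ge c\theta_0V^{N/2-1}$. The support of $\psi$ has $V^{N-1}$ points, so $\|\psi\|_1^2/V^{N-1}\le\|\psi\|^2\le M^2V^{N-1}$. Therefore
\begin{equation}\label{e:contact}
\|\psi\|^2\asymp\theta_0^2/V,\qquad M^2V^{N-1}\le C\|\psi\|^2 .
\end{equation}
The first relation gives the orders of $\xpct{D}$ quoted in the main text.

\subsection{Slow variation of the contact amplitude}

Let $K_\parallel=\epsilon(k_1+k_2)+\sum_{j\ge3}\epsilon(k_j)$. This operator moves particles 1 and 2 together and the others separately. It commutes with $\delta_{12}$ and $H_{12}$, and $K_\parallel\le2K$ by \eqref{e:sub}. The matrix $P=\lambda/(\lambda+K_\parallel)$ is symmetric and stochastic. We claim that
\begin{equation}\label{e:J}
J:=\xpct{\psi|1-P|\psi}\le C(\ell/L)^{2/9}\|\psi\|^2 .
\end{equation}

Take $\mu=y/L^2$ with $1\le y\le L^2$. In this subsection $R_{12}$ and $u$ are evaluated at $\mu$. The Schr\"odinger equation reads $\Psi=R_{12}[(\mu+E)\Psi-W\Psi]$. Since $(1-P)\psi$ is supported on $x_1=x_2$,
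\begin{equation}
J=\xpct{(1-P)\psi|\Psi}=(\mu+E)\xpct{R_{12}\psi|(1-P)\Psi}-\xpct{(1-P)\psi|R_{12}W\Psi}.
\end{equation}

In the first term, $\|R_{12}\psi\|\le\|u\|_2\|\psi\|$ by (iii), and $\|(1-P)\Psi\|^2\le2E/\lambda\le C\ell^2/L^2$. Because $\mu g_L(\mu)$ increases with $\mu$, we have $\theta_L(\mu)\le y\theta_0$. Equations \eqref{e:f}--\eqref{e:u} and \eqref{e:contact} then give
\[
(\mu+E)\|u\|_2\le Cy^{1+d/4}\theta_0V^{-1/2}\le Cy^{7/4}\|\psi\| .
\]
The first term is thus at most $Cy^{7/4}(\ell/L)\|\psi\|^2$.

In the second term, $|(1-P)\psi|\le M\delta_{12}\mathbf 1$ and $W\Psi\le MW\mathbf 1$. By (ii) its magnitude is at most
\[
M^2\sum_xu(x_1-x_2)W(x)\le CM^2V^{N-2}U_i\|u\|_1 .
\]
Here $U_i\|u\|_1\le1/(\mu g_L)\le1/(\mu^2f)\le CVy^{-d/2}$. By \eqref{e:contact}, the second term is at most $Cy^{-1/2}\|\psi\|^2$. Choosing $y=(L/\ell)^{4/9}$ proves \eqref{e:J}.

\subsection{Removing the other particles}\label{s:spect}

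From here on $U=U_f$, and resolvents are evaluated at $\lambda$. Put $\chi_{jk}=R\psi_{jk}$ and $\chi^0_{jk}=R_{jk}\psi_{jk}$. Facts (i) and (ii) give
\begin{equation}
0\le\chi_{jk}\le\chi_{jk}^0\le Mu(x_j-x_k).
\end{equation}
For any two different pairs, whether or not they share a particle,
\[
\sum_xu(x_j-x_k)\,u(x_{j'}-x_{k'})=V^{N-2}\|u\|_1^2 .
\]
Each cross term in $\|RD\Psi\|^2=\|\sum\chi_{jk}\|^2$ is therefore at most $B:=M^2V^{N-2}\|u\|_1^2$.

For the diagonal terms, use the resolvent identity, facts (i) and (ii), and $U_f\|u\|_\infty\le1$:
\begin{equation}\label{e:diag}
0\le\chi_{12}^0-\chi_{12}=RW\chi_{12}^0\le M\|u\|_\infty U_f\!\!\sum_{(jk)\ne(12)}\!\!u(x_j-x_k)\le M\!\!\sum_{(jk)\ne(12)}\!\!u(x_j-x_k).
\end{equation}
Hence $0\le\|\chi^0_{12}\|^2-\|\chi_{12}\|^2\le2\xpct{\chi_{12}^0|\chi_{12}^0-\chi_{12}}\le CB$. By \eqref{e:f}--\eqref{e:u} and \eqref{e:contact},
\[
B\le C\,\frac{\|\psi\|^2F_L}{V\lambda^2f_L}\le C(\ell/L)^d\,\|\psi\|^2F_L .
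\]
We conclude that
\begin{equation}\label{e:spect}
\|RD\Psi\|^2=\tbinom N2\|\chi_{12}^0\|^2+O\big((\ell/L)^d\big)\,\|\psi\|^2F_L .
\end{equation}

\subsection{Bringing the pair to rest}

On functions supported at $x_1=x_2$, the operator $\delta_{12}R_{12}^2\delta_{12}$ is diagonal in $Q=k_1+k_2$ and $k_3,\dots,k_N$. In each sector the interaction has rank one, and the eigenvalue is
\begin{equation}\label{e:eig}
\frac{V^{-1}\sum_k\Omega_k^{-2}}{\big(1+U_fV^{-1}\sum_k\Omega_k^{-1}\big)^2},\qquad
\Omega_k=\epsilon(k)+\epsilon(Q-k)+\sum_{j\ge3}\epsilon(k_j)+\lambda .
\end{equation}
Let $z$ be the value of $K_\parallel/\lambda$ in this sector. By \eqref{e:sub},
\[
|\Omega_k-2\epsilon(k)-\lambda|\le2\sqrt{\epsilon(k)\epsilon(Q)}+\lambda z\le(\sqrt z+z)\,[2\epsilon(k)+\lambda] .
\]
All terms in \eqref{e:eig} are positive. For $z\le1/16$ the eigenvalue is therefore $F_L[1+O(\sqrt z)]$, uniformly in $U_f$. For every $z$ it lies in $[0,F_L]$, by (iii). So it differs from $F_L$ by at most $CF_L\sqrt{z/(1+z)}$. Averaging in the state $\psi$ and using the Cauchy-Schwarz inequality,
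\begin{equation}
\big|\,\|\chi_{12}^0\|^2-F_L\|\psi\|^2\big|\le CF_L\|\psi\|\sqrt J .
\end{equation}
Together with \eqref{e:J}, \eqref{e:spect} and $F_L=F[1+O(\ell^2/L^2)]$, this proves \eqref{e:key}.

\subsection{The local quench}

Here $H_f=H_i+v\sum_j\delta_{x_j,0}$. The roles of $\psi$, $K_\parallel$ and $R_{12}$ are taken by $\delta_{x_1,0}\Psi$, $\sum_{j\ge2}\epsilon(k_j)$ and $(K+v\delta_{x_1,0}+\lambda)^{-1}$. The role of $u$ is taken by $\hat u=(-\Delta+v\delta_{x,0}+\lambda)^{-1}\delta_0$. Section \ref{s:two} applies to $\hat u$ with $2\epsilon$ replaced by $\epsilon$.

Translation invariance of $\Psi$ gives $\|\psi\|^2=1/V$ and $\xpct{\psi|K_\parallel|\psi}\le E\|\psi\|^2$. The latter implies \eqref{e:J}. The bound $M^2V^{N-1}\le C\|\psi\|^2$ follows from \eqref{e:sup}. The cross terms are at most $B=M^2V^{N-2}\|\hat u\|_1^2$, and \eqref{e:diag} becomes
\[
0\le\chi_1^0-\chi_1\le M\|\hat u\|_\infty\Big[v\sum_{j\ge2}\hat u(x_j)+U\sum_{j<k}u(x_j-x_k)\Big],
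\]
where $u$ is built with the fixed interaction $U$. We have $v\|\hat u\|_\infty\le1$. We also have $U\|u\|_1\|\hat u\|_\infty\le2\|\hat u\|_1$, because $(\epsilon+\lambda)^{-1}\le2(2\epsilon+\lambda)^{-1}$. The diagonal error is therefore again at most $CB$. Finally, the eigenvalue \eqref{e:eig} now has $\Omega_k=\epsilon(k)+\lambda(1+z)$. This proves \eqref{e:key} with $\cA=nv^2$, uniformly in $U$.

\section{Derivation of Result 1}\label{s:R1}

\subsection{Work distribution}

The hypotheses say that $\ell/L\to0$, and they imply $Et\to0$. In the variable $x=(w+E)t\ge0$, define
\[
\tilde m(dx)=\frac{w^2p(w)\,dw}{(w+E+\lambda)^2\,\cF(\lambda)} .
\]
Equation \eqref{e:key} at energy $a\lambda$ is the hypothesis \eqref{e:lemma}, so $\tilde m\to m_*$. Now
\[
\int dw\,p(w)\phi(wt)=\cF\int\frac{\phi(x-Et)}{(x-Et)^2}\,(1+x)^2\,\tilde m(dx).
\]
The integrand is uniformly bounded and converges uniformly on compact sets. With \eqref{e:m} and \eqref{e:YF}, this proves Eq.\ \eqref{eq:R1b}.

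\subsection{Loschmidt echo}

Let $G=\int dw\,p(w)e^{-iwt}$. Taking $\phi=1-\cos x$ gives $1-\mathrm{Re}\,G=Y[1+o(1)]$. Since $1-\cL=2(1-\mathrm{Re}\,G)-|1-G|^2$, it remains to show that $|1-G|^2=o(Y)$.

Take $\lambda_*=1/(\ell L)$, so that $\ell\ll\ell_*=\sqrt{\ell L}\ll L$ and $E\ll\lambda_*$. Split the integral for $1-G$ at $w+E=\lambda_*$. Below this point use $|1-e^{-iwt}|\le|w|t$ and $w+E+\lambda_*\le2\lambda_*$. Above it use $w+E+\lambda_*\le4w$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{e:split}
|1-G|\le2t\lambda_*\sqrt{I(\lambda_*)}+4\sqrt{I(\lambda_*)}\,\sqrt{2(1-\mathrm{Re}\,G)} .
\end{equation}
By \eqref{e:key}, $I(\lambda_*)\simeq\cF(\lambda_*)$. Since $\theta$ increases with $\lambda$, Eq.\ \eqref{e:f} gives
\[
t^2\lambda_*^2\cF(\lambda_*)\le C(\ell/\ell_*)^d\,\cF(\lambda)=o(Y).
\]
Next, \eqref{e:contact} and $\theta_0\le[1+U_ig(\lambda_*)]^{-1}$ give, with $f$ and $g$ evaluated at $\lambda_*$,
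\[
\cF(\lambda_*)\le\frac{C\max(U_i,U_f)^2f}{V(1+U_ig)^2(1+U_fg)^2}\le\frac{Cf}{Vg^2}\le\frac C{V\lambda_*^2f}\le C(\ell_*/L)^d\to0 .
\]
For the local quench, $\cF\le Cf/(Vg^2)$ holds directly. Both terms in \eqref{e:split} are thus $o(\sqrt Y)$, which proves Eq.\ \eqref{eq:R1a}.

\subsection{Exponents and amplitudes}\label{s:exp}

In each row of Table \ref{tab}, the formulas for $g$ and $f$ give $F(a\lambda)/F(\lambda)\to a^{1-b}$. By \eqref{e:m} and uniqueness of the transform,
\begin{equation}\label{e:mstar}
m_*(dx)=\frac{x^{2-b}\,dx}{\Gamma(b-1)\Gamma(3-b)(1+x)^2}.
\end{equation}
This measure has no atoms, so Eq.\ \eqref{eq:R1b} extends to step functions. That gives the weight above $\omega=\lambda$ and the echo, with
\begin{equation}
p_0=\frac{\lambda^{b-1}\cF(\lambda)}{\Gamma(b-1)\Gamma(3-b)},\qquad
2Y(t)\simeq\frac{\pi\,p_0\,t^{b-1}}{\Gamma(b)\sin[\pi(b-1)/2]} .
\end{equation}
Substituting $F=\theta^2f$ gives the entries of the table.

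\section{Derivation of the pair inequality}\label{s:pair}

Now $U_i=0$, $\Psi$ is constant, and $N$ is arbitrary. We write $U=U_f$. Let $X_1,\dots,X_N$ be independent random walks with generator $\Delta$ and uniformly distributed starting points. The Feynman-Kac formula gives
\begin{equation}
Z_N(\tau)=\EE\prod_{j<k}(1-\xi_{jk}),\qquad
\xi_{jk}=1-\exp\Big[-U\int_0^\tau\delta_{X_j(s),X_k(s)}\,ds\Big].
\end{equation}
Here $0\le\xi_{jk}<1$ and $\EE\,\xi_{jk}=q$.

\subsection{Two pairs with a common particle}

We first show that
\begin{equation}\label{e:three}
\EE[\xi_{12}\xi_{13}]\le2q^2 .
\end{equation}
Let $\Lambda_s(x)$ be the time spent at $x$, up to time $s$, by the displacement of $X_1-X_2$ from its starting point. Put $S(s)=\sum_x(1-e^{-U\Lambda_s(x)})$. Averaging $\xi_{12}$ over the initial separation gives $S(\tau)/V$, so $\EE S(\tau)=Vq$. The initial separations of the pairs $(12)$ and $(13)$ are independent. Averaging over both and using the Cauchy-Schwarz inequality gives $\EE[\xi_{12}\xi_{13}]\le\EE S(\tau)^2/V^2$.

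We bound the second moment by Khas'minskii's argument \cite{Khas}. The function $1-e^{-x}$ is subadditive. Hence $S(\tau)-S(s)$ is at most a copy of $S(\tau-s)$ that is independent of the walk up to time $s$. Since $S$ is continuous and increasing,
\[
\EE S(\tau)^2=2\,\EE\int_0^\tau[S(\tau)-S(s)]\,dS(s)\le2[\EE S(\tau)]^2 .
\]
This proves \eqref{e:three}.

\subsection{Adding the pairs one at a time}

The argument follows the proofs of the Lov\'asz local lemma \cite{EL} and of Janson's inequality \cite{BS}. For a set $A$ of pairs, let $Z_A=\EE\prod_{e\in A}(1-\xi_e)$. For $e\notin A$, define
\[
\gamma(e,A)=1-\frac{Z_{A\cup\{e\}}}{Z_A}=\frac1{Z_A}\,\EE\Big[\xi_e\prod_{e'\in A}(1-\xi_{e'})\Big].
\]
Let $A'$ consist of the pairs in $A$ that share no particle with $e$. Then $A\setminus A'$ has fewer than $2N$ elements.

We show by induction on $|A|$ that $\gamma\le2q$. Independence gives $\gamma\le qZ_{A'}/Z_A$. Restoring the pairs of $A\setminus A'$ one by one, the induction hypothesis gives $Z_A\ge(1-2q)^{2N}Z_{A'}\ge(1-4Nq)Z_{A'}$. Since $Nq\le1/8$,
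\begin{equation}
\gamma\le\frac q{1-4Nq}\le q+8Nq^2\le2q .
\end{equation}

For a lower bound, use $\prod(1-\xi_{e'})\ge1-\sum\xi_{e'}$ for $e'\in A\setminus A'$. For each such $e'$, let $A''$ consist of the pairs in $A$ that avoid all three particles of $e$ and $e'$. Then $Z_{A''}\le(1-2q)^{-3N}Z_A\le4Z_A$. Independence and \eqref{e:three} give
\begin{equation}
\gamma Z_A\ge qZ_{A'}-\sum_{e'}2q^2Z_{A''}\ge(q-16Nq^2)Z_A .
\end{equation}
Since $\gamma\le2q\le1/8$, we have $0\le-\ln(1-\gamma)-\gamma\le4q^2$. Therefore $|\ln(1-\gamma)+q|\le16Nq^2$. Summing over the $\binom N2$ steps that build the full set of pairs proves Eq.\ \eqref{eq:pair}.

\section{Derivation of Result 2 and the limit laws}\label{s:R2}

\subsection{Laplace transform of the work}

The hypotheses say that $n\ell^d\to0$ and, by \eqref{e:YF}, that $\cF=\kappa U^2F(\lambda)$ is bounded. In particular $\ell/L\to0$.

For two particles, $Z_2(\tau)=V^{-1}\xpct{\mathbf 1|e^{-\tau h}|\mathbf 1}$ and $h\mathbf 1=U\delta_0$. Let $\rho_L$ be the local density of states of $h$ on the finite lattice. Then
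\begin{equation}\label{e:q}
Vq(\tau)=U\tau-U^2\int d\omega\,\rho_L(\omega)\,\frac{e^{-\omega\tau}-1+\omega\tau}{\omega^2},\qquad
V\int_0^\infty e^{-\lambda\tau}q'(\tau)\,d\tau=\frac{U\theta_L}\lambda .
\end{equation}
Fix $a>0$ and take $\tau=at$. Since $q'\ge0$, the second relation gives $Vq\le e^aU\theta/\lambda$. The error in Eq.\ \eqref{eq:pair} is therefore controlled by
\begin{equation}
N^3q^2\le4e^{2a}\,\frac{n\cF}{\lambda^2f}\le Ce^{2a}n\ell^d\,\cF=o(\cF).
\end{equation}
This also gives $Nq\to0$, so Eq.\ \eqref{eq:pair} applies.

Let $m_L(dx)=\rho_L(\omega)d\omega/[(\omega+\lambda)^2F(\lambda)]$. Since $F_L/F\to1$, the Lemma gives $m_L\to m_*$. In \eqref{e:q}, write $ax=ax/(1+x)+ax^2/(1+x)$ and use $\int\rho_L\,d\omega/(\omega+\lambda)=g_L\theta_L$. This gives
\begin{equation}
-\tbinom N2q(at)=-at\,\kappa U\theta_L+\cF\int k_a(x)\,m_L(dx),\qquad
k_a(x)=\Big[e^{-ax}-1+\frac{ax}{1+x}\Big]\frac{(1+x)^2}{x^2}.
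\end{equation}
The function $k_a$ is bounded and continuous, with $k_a(0)=a^2/2-a$. By \eqref{e:fs}, $t\kappa U|\theta_L-\theta|\le C\cF/(\lambda L^2)=o(\cF)$. Since $w_0=\kappa U\theta$, the variable $X=(w-w_0)t$ obeys
\begin{equation}\label{e:Lap}
\ln\xpct{e^{-aX}}=\cF\,[\Phi(a)+o(1)],\qquad \Phi(a)=\int k_a\,dm_* ,
\end{equation}
for every $a>0$.

\subsection{Passing to real time}

By the L\'evy-Khintchine formula \cite{Sato}, $e^{s\Phi(a)}$ is, for every $s>0$, the Laplace transform of an infinitely divisible law. Its characteristic function is obtained by taking $a$ imaginary.

Convergence of Laplace transforms for all $a>0$ to that of a probability law implies convergence in distribution. To see this, reweight all the laws by $e^{-X}$. Their moment generating functions then converge near zero, so the reweighted laws converge weakly by Curtiss's theorem \cite{Curtiss}. The original laws therefore converge vaguely. The limit has total mass one, so they converge weakly.

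Suppose that $Y$ stays away from zero, and pass to a subsequence with $\cF\to s>0$. By \eqref{e:Lap} and \eqref{e:m}, both $X$ and the law \eqref{eq:R2b} converge to the law with transform $e^{s\Phi}$. This proves the second part of Result 2.

To include the case $\cF\to0$, take the sum of $r=\lceil1/\cF\rceil$ independent copies of $X$. Along a subsequence $r\cF\to s\ge1$, and the sum converges to the law with transform $e^{s\Phi}$. Its characteristic function converges too, so
\[
\cL(t)^r=|\xpct{e^{-iX}}|^{2r}\to e^{2s\,\mathrm{Re}\,\Phi(i)} .
\]
By \eqref{e:m}, $\mathrm{Re}\,\Phi(i)=-\lim Y/\cF$, which is nonzero by \eqref{e:YF}. This proves Eq.\ \eqref{eq:R2a}.

\subsection{The stable and Gaussian laws}

Choose $t$ such that $\cF(1/t)=1$. At fixed $U>0$ and $\kappa\to0$ this time diverges, and $m_*$ is given by \eqref{e:mstar}. The L\'evy measure is then proportional to $x^{-b}dx$ on $x>0$, so the limit is stable with index $b-1$. Index one is the Landau distribution. It remains to check that $nt^{d/2}\to0$:
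\begin{center}
\begin{tabular}{lll}
$d=1$: & $t\asymp\kappa^{-2}$, & $nt^{1/2}\asymp1/N$;\\
$d=2$: & $t\asymp\kappa^{-1}\ln^2\kappa$,\quad\mbox{} & $nt\le C(\ln L)^2/N$;\\
$d=3$: & $t\asymp\kappa^{-2}$, & $nt^{3/2}\asymp V^2/N^5$.
\end{tabular}
\end{center}
These give the ranges of $N$ in the main text. For the weakly coupled chain, $t\asymp(\kappa U^2)^{-2/3}$. The requirements $1\ll t\ll U^{-2}$ and $n\sqrt t\to0$ become $U\ll\kappa\ll U^{-2}$ and $N\ll(UL)^2$.

For $b=3/2$, direct integration gives $\Phi(a)=2a-4\sqrt{a/\pi}$. Put $w_*=0$ for $d=1$, and $w_*=\kappa U/[1+Ug(0)]$ for $d=3$. In the first case $g\simeq2\lambda f$, and in the second $g(0)-g\simeq2\lambda f$. In both cases it follows that $(w_0-w_*)t\to2$. Thus
\[
\xpct{e^{-a(w-w_*)t}}\to e^{-4\sqrt{a/\pi}},\qquad p_0\simeq2/(\pi\sqrt t).
\]
This is the Laplace transform of the L\'evy-Smirnov law \eqref{eq:levy}, shifted by $w_*$.

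If $\kappa$ has a finite positive limit, Result 2 applies with $t=1$. If $\kappa\to\infty$ and $n\to0$, then $t\simeq(\kappa U^2)^{-1/2}\to0$ and $m_*=\delta_0$. In this case $\Phi(a)=a^2/2-a$ and $(\kappa U-w_0)t\to1$. Hence $(w-\kappa U)/\sqrt{\kappa U^2}$ converges to a standard Gaussian.

\end{document}
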